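# Weyl's law for integrable weights on rough Riemannian manifolds: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandara, Nursultanov and Rowlett proved Weyl's law for the weighted Laplace equation on a compact rough Riemannian manifold when the weight lies in $L^\beta$ with $\beta>n/2$. We determine exactly which integrable weights, of arbitrary sign, obey this law under Dirichlet, Neumann or mixed boundary conditions. The substantial case is dimension two. There the law holds if and only if annuli much smaller than the wavelength carry a negligible number of bound states. For non-negative weights we turn this into an explicit condition on the masses of balls. For non-negative potentials in the plane, this describes the semiclassical and Weyl classes of Laptev and Solomyak without any assumption of symmetry or higher integrability.

## 1. Introduction

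Let $M$ be a smooth, compact, connected manifold of dimension $n\ge2$, with smooth and possibly empty boundary. Let $g$ be a *rough metric*, that is, a measurable Riemannian metric uniformly comparable to a smooth one. An *admissible boundary condition* is a closed subspace $\mathcal W$ with $H^1_0(M)\subset \mathcal W\subset H^1(M)$. Given a real weight $\rho\in L^1(M,d\mu_g)$, we study the equation $\Delta_{g,\mathcal W}u=\lambda^{-1}\rho u$ through the forms
$$\mathcal E[u]=\int_M|\nabla u|^2\,d\mu_g,\qquad \rho[u]=\int_M\rho|u|^2\,d\mu_g$$
on $\mathcal W_\rho=\{u\in\mathcal W:\rho|u|^2\in L^1\}$. The counting function of the positive eigenvalues is
$$N(\lambda)=N(\lambda,\rho)=\sup\{\dim L:\ L\subset\mathcal W_\rho,\ \ \rho[u]>\lambda\mathcal E[u]\text{ for all }u\in L\setminus\{0\}\},\qquad\lambda>0.$$
The negative eigenvalues are counted by $N(\lambda,-\rho)$, so they need no separate treatment. *Weyl's law* is the statement
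$$\lim_{\lambda\to0}\lambda^{n/2}N(\lambda)=c_n\int_M\rho_+^{n/2}\,d\mu_g,\qquad c_n=\frac{\omega_n}{(2\pi)^n},\tag{W}$$
where $\omega_n$ is the volume of the Euclidean unit ball.

The main theorem of Bandara, Nursultanov and Rowlett [BNR] says that (W) holds if $\rho\in L^\beta$ for some $\beta>n/2$ and $\int\rho\ne0$. They work on a subspace of codimension at most one, which changes $N$ by at most one. Our aim is to replace their hypotheses by conditions which are necessary as well as sufficient.

Distances $d$ and open balls $B(x,r)\subset M$ refer to a smooth auxiliary metric, fixed in §2, and we write $tB(x,r)=B(x,tr)$. An *annulus* and its *double* are
$$A=A(x,r,R)=\{y\in M:r\le d(x,y)<R\},\qquad 2A=A(x,r/2,2R),$$
where $0\le r<R\le1$. In particular, balls are annuli. We call $A$ *$\lambda$-binding* if $\rho[u]>\lambda\mathcal E[u]$ for some $u\in\mathcal W_\rho$ vanishing outside $A$. Let $P_R(\lambda)=P_R(\lambda,\rho)$ be the largest number of $\lambda$-binding annuli with outer radii at most $R$ and pairwise disjoint doubles, and put $P=P_1$. All such numbers may be infinite.

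Finally, we call $\mathcal W$ *local* if $u\in \mathcal W$, $v\in H^1(M)$ and $|v|\le|u|$ imply $v\in\mathcal W$. Dirichlet, Neumann and mixed conditions are local.

**Theorem 1.1 (Weyl's law for integrable weights of arbitrary sign).** *Let $\rho\in L^1$ be real and let $\mathcal W$ be admissible.*

1. *One always has $\liminf_{\lambda\to0}\lambda^{n/2}N(\lambda)\ge c_n\int_M\rho_+^{n/2}\,d\mu_g$.*
2. *If $n\ge3$, then (W) holds, the value $+\infty$ being allowed.*
3. *If $n=2$ and $\mathcal W$ is local, then (W) holds if and only if*
$$\lim_{\varepsilon\to0}\ \limsup_{\lambda\to0}\ \lambda\,P_{\varepsilon\sqrt\lambda}(\lambda)=0.\tag{1.1}$$

For non-negative weights on a surface, the criterion can be stated without test functions. Let $\Gamma\subset\partial M$ be a finite union of closed arcs of positive length. It may be empty or all of $\partial M$. Let $\mathcal W_\Gamma$ consist of the functions in $H^1(M)$ whose trace vanishes on $\Gamma$, and write $\rho(E)=\int_E\rho\,d\mu_g$.

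For an integer $k\geq1$, call $B=B(x,r)$ a *$(k,\lambda)$-ball* if
$$r\le\min\{1,d(x,\Gamma)\}\qquad\text{and}\qquad \rho\big(e^{-2^k}B\big)\ge2^{-k}\lambda .$$
Let $\nu_k(\lambda)$ be the largest number of pairwise disjoint $(k,\lambda)$-balls, and put
$$S_K(\lambda)=\sum_{k\ge K}\nu_k(\lambda).$$

**Theorem 1.2 (Explicit criterion on surfaces).** *Let $n=2$, $\mathcal W=\mathcal W_\Gamma$ and $0\le\rho\in L^1$.*

1. *As $\lambda\to0$, one has $N(\lambda)=O(\lambda^{-1})$ if and only if $S_1(\lambda)=O(\lambda^{-1})$. Moreover, with $C$ independent of $\rho$ and $\lambda$,*
$$N(\lambda)\le C+\frac C\lambda\Big(\rho(M)+\sup_{t>0}tS_1(t)\Big).$$
2. *Weyl's law (W) holds if and only if*
$$\lim_{K\to\infty}\ \limsup_{\lambda\to0}\ \lambda\,S_K(\lambda)=0.\tag{1.2}$$

By monotonicity and Theorem 1.1(1), this also gives an explicit test for weights which change sign. If $\rho\in L^1$ and $\rho_+$ satisfies (1.2) with $\Gamma=\varnothing$, then (W) holds for every admissible $\mathcal W$.

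**Corollary 1.3 (Schrödinger operators in the plane).** *Let $0\le V\in L^1_{\rm loc}(\mathbb R^2)$, and let $N_-(\alpha)$ be the Morse index of $\int(|\nabla u|^2-\alpha V|u|^2)\,dx$ on $C_c^\infty(\mathbb R^2)$. Let $\rho\,d\mu_g$ be the image of $V\,dx$ on the round sphere under stereographic projection. Then $N_-(\alpha)=O(\alpha)$ as $\alpha\to\infty$ if and only if $V\in L^1$ and $S_1(\lambda)=O(\lambda^{-1})$. For $V\in L^1$, one has $\alpha^{-1}N_-(\alpha)\to\frac1{4\pi}\int V\,dx$ if and only if (1.2) holds.*

### 1.1. Weyl's law for singular weights

The proof in [BNR] rests on the Euclidean results of Birman and Solomjak [BS]. For $n\geq 3$, Rozenblum [R1] reached the endpoint $L^{n/2}$. Frank [Fr] showed for the Euclidean Laplacian that the part of the weight with the opposite sign need only be locally integrable. Parts (1) and (2) of Theorem 1.1 are the expected versions of these results for rough metrics. The main new results are part (3) and Theorem 1.2.

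Dimension two behaves differently. Solomyak [So] proved the basic eigenvalue estimate for weights in $L\log L$. Weyl's law in that class, on manifolds and for more general operators, is treated by Rozenblum [R2] and Ponge [P]. Birman and Laptev [BL] found integrable potentials for which the law fails. Further upper bounds are due to Grigor'yan and Nadirashvili [GN] and to Shargorodsky [Sh], who points out that the $L^p$ and Orlicz norms in such bounds need not be finite for semiclassical growth to occur.

The closest earlier work is that of Laptev and Solomyak. They found necessary and sufficient conditions for radial potentials [LS1], and extended their criterion for Weyl's law to potentials whose non-radial part lies in $L^1(\mathbb R_+,L^p(S^1))$ with $p>1$ [LS2]. The introduction of [LS2] records the description of all non-negative potentials with semiclassical growth, or with Weyl asymptotics, as an open problem. Corollary 1.3 answers both questions.

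### 1.2. Strategy and structure of the paper

The main tool is a two-sided estimate which makes no assumption on the sign of the weight.

**Theorem 1.4.** *Let $n\ge2$, let $\mathcal W$ be local and let $\rho\in L^1$ be real. With $C$ independent of $\rho$, $\mathcal W$ and $\lambda$,*
$$P(\lambda)\le N(\lambda)\le C\big(1+P(\lambda/C)\big).$$

Disjoint annuli were used for lower bounds on $N$ by Korevaar [K] and by Grigor'yan, Netrusov and Yau [GNY]. Theorem 1.4 says that they also control $N$ from above. It is in the spirit of the estimates by cubes of Fefferman and Phong [Fe] and of Kerman and Sawyer [KS]. Disjoint unstable regions are likewise counted in Song's work on minimal hypersurfaces [Sg]. We pass from estimates to asymptotics by the perturbation scheme of [BS].

Sections 2 and 3 contain preliminaries and examples. The theorems are proved in §4, and §5 records what is left open.

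## 2. The geometric setting

Fix a smooth metric $h$ on the double of $M$, or on $M$ itself if there is no boundary. Let $d$ be its distance function, restricted to $M$. Gradients, integrals, means $u_B$ and volumes $|E|$ refer to $g$; they are comparable to the corresponding quantities for $h$.

We multiply $h$ by a large constant so that the following hold. The injectivity radius exceeds $100$, the metric and the boundary are almost flat at that scale, and the components of $\Gamma$ have length at least $100$. Each ball $B=B(x,r)$ with $r\le10$ is then uniformly bi-Lipschitz to a Euclidean ball of radius $r$. We use four standard consequences.

**(F1)** We have $|B|\approx|B\setminus\frac12B|\approx r^n$. The double of an annulus is connected, and $d(x,\cdot)$ takes every value in $[0,10]$ on $M$.

**(F2)** The Poincaré inequality $\int_B|u-u_B|^2\lesssim r^2\int_B|\nabla u|^2$ holds. If $n=2$ and the centre $x$ is a Lebesgue point of $u$, then
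$$|u(x)-u_B|\lesssim\int_B\frac{|\nabla u|}{d(x,\cdot)}.$$
The mean $u_B$ may be omitted here if $u$ vanishes on $B\setminus\frac12B$, or if its trace vanishes on an arc of $B\cap\partial M$ of length at least $r/4$. Indeed, the $L^1$ Poincaré and trace inequalities then give $|u_B|\lesssim r^{-1}\int_B|\nabla u|$.

**(F3)** Let $u\in H^1(M)$ vanish outside a ball of radius $R\le1$. Then $\|u\|_2^2\lesssim R^2\mathcal E[u]$. Also, $\|u\|_{2n/(n-2)}^2\lesssim\mathcal E[u]$ if $n\ge3$, and $\|u\|_4^4\lesssim R^2\mathcal E[u]^2$ if $n=2$.

**(F4)** For concentric balls $B\subset B'$ of radii $r<r'\le1$, let $\theta(B,B')$ equal $1$ on $B$, vanish outside $B'$, and interpolate linearly in $\log d(x,\cdot)$. Then
$$\mathcal E[\theta(B,B')]\lesssim1/\log(r'/r).$$

## 3. Analytic preliminaries

### 3.1. Notation

The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $M$, $g$, $h$ and, where it occurs, $\Gamma$. Constants depending on the weight are written $C_\rho$. We set $d(x,\varnothing)=\infty$.

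### 3.2. Forms and counting functions

The positive index of Hermitian forms is subadditive. Hence, for bounded $w$,
$$N(\lambda_1+\lambda_2,\rho)\le N(\lambda_1,w)+N(\lambda_2,\rho-w).\tag{3.1}$$

The gradient of an $H^1$ function vanishes almost everywhere on each of its level sets. Thus two functions with $uv=0$ are orthogonal for both $\mathcal E$ and $\rho[\cdot]$.

If finitely many real Lipschitz functions $\chi$ satisfy $\sum\chi^2=1$, then the IMS localisation formula reads
$$\sum_\chi\mathcal E[\chi u]=\mathcal E[u]+\int_M\sum_\chi|\nabla\chi|^2|u|^2 .\tag{3.2}$$

We quote three results.

**(A)** Weyl's law (W) holds for bounded non-negative weights and every admissible $\mathcal W$ [BNR].

**(B)** Let $B$ be an interior ball of radius at most $1$, and let $(\Lambda_l,\varphi_l)$ be the $L^2$-orthonormal Dirichlet eigenpairs of $\Delta_g$ on $B$. Then $\sum_{\Lambda_l\le\Lambda}|\varphi_l|^2\lesssim\Lambda^{n/2}$ almost everywhere. This follows from the heat kernel bound $p_t\lesssim t^{-n/2}$, a consequence of Nash's inequality [D, §2.4].

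**(C)** For a finite measure $\sigma$ and a measurable function $t\ge0$, the operator on $L^2(\sigma)$ with kernel $\min\{t(y),t(z)\}$ has norm at most $4\sup_{\tau>0}\tau\,\sigma\{t>\tau\}$. This is the dual form of the weighted Hardy inequality [M].

### 3.3. Examples of weights

Let $n=2$. These examples illustrate the theorems and are not used in their proofs.

**Example 3.1 (The class $L\log L$).** Let $\rho\geq0$ and $T=2^k$. A $(k,\lambda)$-ball satisfies $\lambda/T\le Ce^{-T}|B|+\rho(B\cap\{\rho>e^T\})$. Summing over disjoint balls gives
$$\lambda\nu_k(\lambda)\le CTe^{-T}+T\rho(\{\rho>e^T\}).$$
The right side is summable in $k$ when $\rho\in L\log L$, so (1.2) holds.

In contrast, suppose that $\rho(B(x_0,e^{-T}))\ge1/(T\log T)$ for large $T$, at an interior point $x_0$. Then $\nu_k(\lambda)\ge1$ for all large $k\le c/\lambda$, and (W) fails. This is the mechanism found in [BL].

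**Example 3.2 (No higher integrability is needed).** Suppose that $\rho\ge0$ and $\rho(e^{-t}B)\le\psi(t)\rho(B)$ for all balls of radius at most $1$, where $\psi$ is decreasing and $\int_1^\infty\psi<\infty$. Then $\lambda\nu_k(\lambda)\le2^k\psi(2^k)\rho(M)$, so (W) holds.

This covers every doubling weight. On the flat torus it covers every sum $\sum_jf_j(p_j\cdot x)$ with $p_j\in\mathbb Z^2\setminus\{0\}$, $f_j\ge0$ periodic and $\sum\|f_j\|_1<\infty$. Indeed, each summand is invariant in one direction, and $B$ contains $\gtrsim e^t$ disjoint translates of $e^{-t}B$ in that direction.

**Example 3.3 (Cancellation).** Let $\partial M\ne\varnothing$ and $\mathcal W=H_0^1(M)$. For every $0\le w\in L^1$ there is a weight $\rho$ with $|\rho|=w$ such that (W) holds for both $\rho$ and $-\rho$.

To see this, write $w=\sum_{j\geq0} w_j$, where the $w_j$ are bounded, live on disjoint sets, and satisfy $\|w_j\|_1\le 8^{-j}$ for $j\geq1$. By (A), for $j\geq 1$ we have $N(\lambda,w_j)\le8^{-j}/\lambda$ when $\lambda$ is below some $\lambda_j>0$.

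The set $\{|u|^2:u\in H_0^1,\ \mathcal E[u]\le1\}$ is relatively compact in $L^1$. Hence a function $s_j=\pm1$ sufficiently close to zero in the weak* topology satisfies $|(s_jw_j)[u]|\le\lambda_j\mathcal E[u]$. Then $N(\lambda,\pm s_jw_j)\le8^{-j}/\lambda$ for all $\lambda$. Subadditivity gives
$$N\Big(\lambda,\pm\sum_{j>J}s_jw_j\Big)\le\sum_{j>J}N(2^{-j}\lambda,\pm s_jw_j)\le4^{-J}/\lambda.$$
The claim for $\rho=w_0+\sum_{j\geq1} s_jw_j$ follows from (3.1), (A) and Theorem 1.1(1).

## 4. Proof of the main results

### 4.1. Counting eigenvalues with annuli

*Proof of Theorem 1.4.* Test functions on disjoint annuli are orthogonal for both forms, so $P(\lambda)\le N(\lambda)$. Now fix $\lambda$ with $P(\lambda)<\infty$, and write "binding" for "$\lambda$-binding". We show that $N(C\lambda)\lesssim1+P(\lambda)$.

*Step 1: the outer radii of binding annuli are bounded away from zero.* Otherwise, by compactness, there is a point $x$ such that every ball $B(x,R)$ is binding. Take a test function $u$ for such a ball. We may replace it by $\min\{|u|,T\}$ with $T$ large. By (F4), we may then multiply it by $1-\theta(B(x,\varepsilon^2),B(x,\varepsilon))$ with $\varepsilon$ small. Thus $A(x,r,R)$ is binding for some $r>0$. Repeating the argument with $r/4$ in place of $R$, and so on, gives $P(\lambda)=\infty$, a contradiction.

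*Step 2: a length scale.* Choose binding annuli $A_j=A(x_j,r_j,R_j)$ successively. At each stage, consider those whose doubles miss the doubles already chosen, and take one whose outer radius is at most twice the infimum. The process stops after $p\le P(\lambda)$ steps. Looking at the first chosen double which meets $2A$, we obtain:

$(*)$ If $A$ is binding with outer radius $R$, then $2A\cap2A_j\ne\varnothing$ and $R_j\le2R$ for some $j\le p$.

Add a fixed $\frac18$-net $x_{p+1},\dots,x_q$ of $M$, with $R_j=\frac18$ for $j>p$. Then $q\le P(\lambda)+C$. Put
$$\ell_j(y)=R_j+d(y,x_j),\qquad \ell(y)=\min_{j\le q}\ell_j(y).$$
The function $\ell$ is positive, $1$-Lipschitz and at most $\frac14$.

The ball $B_y=B(y,\ell(y)/10)$ is never binding. Otherwise $(*)$, with $R=\ell(y)/10$, would give $\ell_j(y)\le R_j+2R+2R_j\le8R<\ell(y)$.

Let $Y$ be a maximal set for which the balls $\frac1{10}B_y$, $y\in Y$, are disjoint. It is finite, the balls $\frac14B_y$ cover $M$, and the balls $B_y$ have bounded overlap. Choose Lipschitz functions $\phi_y\ge0$ vanishing outside $B_y$, with $\sum_Y\phi_y^2=1$ and $|\nabla\phi_y|\lesssim1/\ell(y)$.

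Put $I(y)=\{j:\ell_j(y)\le20\ell(y)\}$. Call $y\in Y$ *thin* if
$$\ell_j(x_i)\le\ell(y)/20\quad\text{for all }i,j\in I(y),$$
and *thick* otherwise.

*Step 3: there are at most $Cq$ thick points.* List the distinct points among the $x_j$ as $z_1,z_2,\dots$, taking each $z_b$ farthest from its predecessors. Let $\delta_b$ be its distance from them, with $\delta_1=\infty$. The sequence $\delta_b$ is non-increasing.

Let $y$ be thick and write $\ell=\ell(y)$. There are $i,j\in I(y)$ with $R_j>\ell/40$ or $d(x_i,x_j)>\ell/40$. In the first case, $R_j\approx\ell$ and $d(y,x_j)\le20\ell$.

In the second case, let $m$ be the last index with $\delta_m>\ell/100$. The points $x_i,x_j$ lie, in some order, within $\ell/100$ of two distinct points $z_a,z_b$ with $a<b\le m$. Therefore
$$\ell/100<\delta_b\le d(z_a,z_b)\le41\ell,\qquad d(y,z_b)\le21\ell .$$

In either case, one of at most $2q$ pairs $(z,\delta)$ satisfies $\ell(y)\approx\delta$ and $d(y,z)\lesssim\delta$. By (F1), each pair serves only boundedly many $y\in Y$.

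*Step 4: the thin balls group into annuli which are not binding.* Let $y$ be thin and $j\in I(y)$. Then $R_j\le\ell(y)/20$. Comparison with an index attaining the minimum $\ell(y)$ gives
$$\tfrac{19}{20}\ell(y)\le d(y,x_j)\le\ell_j(y)\le\tfrac{21}{20}\ell(y).\tag{4.1}$$
If $y'$ is also thin and $B_y\cap B_{y'}\neq\varnothing$, then $\ell(y)\le\frac{11}9\ell(y')$, and (4.1) yields $\ell_j(y')\le2\ell(y')$. By symmetry, $I(y)=I(y')$.

Let $Y_I$ be a non-empty class consisting of all thin points with $I(y)=I$. Let $\ell_-=\ell(y_-)$ and $\ell_+=\ell(y_+)$ be the least and greatest values of $\ell$ on $Y_I$. Fix $i\in I$. By (4.1), all the balls $B_y$ with $y\in Y_I$ lie in
$$A=A(x_i,\ell_-/2,2\ell_+).$$

Suppose that $A$ is binding, and take $j$ from $(*)$. Then $R_j\le4\ell_+$ and $d(x_i,x_j)\le12\ell_+$. Hence $\ell_j(y_+)<20\ell_+$, that is, $j\in I$. Since $y_-$ is thin,
$$2A_j\subset B(x_i,2\ell_j(x_i))\subset B(x_i,\ell_-/10).$$
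This ball misses $2A$, a contradiction. So $A$ is not binding.

*Step 5: localisation.* Let $\chi$ run through the functions $\phi_y$ with $y$ thick, and the functions $(\sum_{y\in Y_I}\phi_y^2)^{1/2}$. Then $\sum\chi^2=1$, and each $\chi$ vanishes outside an annulus which is not binding. Outside the thick balls, Step 4 shows that each $\chi$ takes only the values $0$ and $1$. Hence
$$\sum_\chi|\nabla\chi|^2\lesssim\sum_{y\text{ thick}}\ell(y)^{-2}\mathbf 1_{B_y}.$$

Suppose that $u\in\mathcal W_\rho$ has mean zero on every thick ball. Locality gives $\chi u\in\mathcal W_\rho$. By (3.2), (F2) and bounded overlap,
$$\rho[u]=\sum_\chi\rho[\chi u]\le\lambda\sum_\chi\mathcal E[\chi u]\le C\lambda\,\mathcal E[u].$$
We have imposed at most $Cq$ linear conditions, so $N(C\lambda)\le Cq$. ∎

**Remark 4.1.** Suppose that $N(\lambda_0)<\infty$ for some $\lambda_0$. Step 1 and (3.2) give $\rho[u]\le\lambda_0\mathcal E[u]+C_\rho\|u\|_2^2$. By (F3), there is $\lambda^*<\infty$ such that no annulus is $\lambda^*$-binding.

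### 4.2. The asymptotic lower bound

The next lemma contains Theorem 1.1(1). Its stability under $L^1$ perturbations is what we need to prove necessity.

**Lemma 4.2.** *Let $\rho_i\to\rho$ in $L^1$ and $\lambda_i\to0$. There are subspaces $X_i\subset H^1_0\cap L^\infty$ such that $\rho_i[u]>\lambda_i\mathcal E[u]$ on $X_i\setminus\{0\}$, and*
$$\liminf_{i\to\infty}\lambda_i^{n/2}\dim X_i\ge c_n\int_M\rho_+^{n/2}.$$

*Proof.* Fix a small $\varepsilon>0$. Lebesgue's differentiation theorem and Vitali's covering theorem give finitely many disjoint small interior balls $B_j$, and numbers $a_j>0$, such that
$$\int_{B_j}|\rho-a_j|<\varepsilon^2a_j|B_j|,\qquad\sum_ja_j^{n/2}|B_j|\ge\int_M\min\{\rho_+,\varepsilon^{-1}\}^{n/2}-\varepsilon .$$
For large $i$, the first inequality also holds for $\rho_i$.

Fix $j$. Let $X$ be spanned by the Dirichlet eigenfunctions of $B_j$ with eigenvalue less than $\Lambda=(1-\varepsilon)a_j/\lambda_i$. By (A), $\dim X=(c_n+o(1))\Lambda^{n/2}|B_j|$.

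By (B), these functions are bounded, and the form $\int|\rho_i-a_j||u|^2$ has trace at most $C\varepsilon^2a_j\Lambda^{n/2}|B_j|$ on $X\subset L^2$. It is therefore at most $\varepsilon a_j\|u\|_2^2$ on a subspace of codimension at most $C\varepsilon\Lambda^{n/2}|B_j|$. Every non-zero $u$ in that subspace satisfies
$$\rho_i[u]\ge(1-\varepsilon)a_j\|u\|_2^2>\lambda_i\mathcal E[u].$$
Take the direct sum over $j$, and let $\varepsilon\to0$ slowly as $i\to\infty$. ∎

On a surface, Weyl's law leaves no room for many further test functions on a set which can be cut out cheaply.

**Lemma 4.3.** *Let $n=2$ and suppose that (W) holds. Let $\lambda_i\to0$, and let $0\le\chi_i\le1$ be Lipschitz functions with*
$$\lambda_i\mathcal E[\chi_i]\to0,\qquad|\{\chi_i\ne1\}|\to0 .$$
*Let $L_i\subset\mathcal W_\rho$ be subspaces whose non-zero elements satisfy $\chi_iu=0$ and $\rho[u]>\lambda_i\mathcal E[u]$. Then $\lambda_i\dim L_i\to0$.*

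*Proof.* Fix $\varepsilon>0$. The weights $\rho_i=\rho\chi_i^2-(1+\varepsilon^{-1})\lambda_i|\nabla\chi_i|^2$ converge to $\rho$ in $L^1$. For bounded $u\in H_0^1$,
$$\rho[\chi_iu]-\lambda_i\mathcal E[\chi_iu]\ge\rho_i[u]-(1+\varepsilon)\lambda_i\mathcal E[u].$$
Take $X_i$ from Lemma 4.2, applied with $(1+\varepsilon)\lambda_i$. Multiplication by $\chi_i$ is then injective on $X_i$, and $\rho[\cdot]-\lambda_i\mathcal E$ is positive definite on $\chi_iX_i$. This space is orthogonal to $L_i$ for both forms, so $N(\lambda_i)\ge\dim X_i+\dim L_i$. By (W),
$$\limsup_i\lambda_i\dim L_i\le\Big(1-\frac1{1+\varepsilon}\Big)c_2\int_M\rho_+ .$$
Let $\varepsilon\to0$. ∎

### 4.3. Weights of arbitrary sign

For $\kappa>0$, put $\rho^\kappa=\rho-\min\{\rho_+,\kappa\}$. Then $\rho^\kappa\le\rho$ and $(\rho^\kappa)_+=(\rho-\kappa)_+$.

**Lemma 4.4.** *If $\mathcal W$ is local and $\lim_{\kappa\to\infty}\limsup_{\lambda\to0}\lambda^{n/2}P(\lambda,\rho^\kappa)=0$, then (W) holds.*

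*Proof.* By (3.1), (A) and Theorem 1.4, for $0<\varepsilon<1$ we have
$$\limsup_{\lambda\to0}\lambda^{n/2}N(\lambda)\le(1-\varepsilon)^{-n/2}c_n\int_M\rho_+^{n/2}+C\varepsilon^{-n/2}\limsup_{\lambda\to0}\lambda^{n/2}P(\lambda,\rho^\kappa).$$
Let $\kappa\to\infty$ and then $\varepsilon\to0$. Lemma 4.2 gives the reverse inequality. ∎

The next lemma shows that an annulus with little positive mass can bind only at a much smaller scale. The splitting in its proof is nonlinear, which avoids any estimate of the negative part of the weight.

**Lemma 4.5.** *Let $n=2$, let $\mathcal W$ be local and let $0<\delta<\frac1{20}$. Suppose that $A=A(x,r,R)$ is $\lambda$-binding for a weight $w$, and that $\int_Aw_+\le\delta^2\lambda/2$. Then there is a $c\lambda$-binding annulus $A'$ with $2A'\subset2A$ and outer radius at most $10\delta R$. Here $c$ is independent of $\delta$.*

*Proof.* Take $u\ge0$ vanishing outside $A$, with $\mathcal E[u]=1$ and $w[u]>\lambda$. Put
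$$v=u^2(u^2+\delta^{-2})^{-1/2}.$$
Then $0\le u^2-v^2\le\delta^{-2}$, so $v\in\mathcal W_w$ and $w[v]>\lambda/2$. Also, $\mathcal E[v]\le4$, and (F3) gives $\|v\|_2^2\le\delta^2\|u\|_4^4\lesssim\delta^2R^2$.

Choose a finite partition $\sum\phi_y^2=1$ in which $\phi_y$ vanishes outside $B(y,\delta R)$ and $\sum|\nabla\phi_y|^2\lesssim(\delta R)^{-2}$. By (3.2), $\sum\mathcal E[\phi_yv]\lesssim1$. Hence $w[\phi_yv]>c\lambda\mathcal E[\phi_yv]$ for some $y$. This function vanishes outside the non-empty set $A\cap B(y,\delta R)$.

Put $D=d(x,y)$. If $D\le9\delta R$, take $A'=A(x,r,10\delta R)$. Otherwise take $A'=B(y,\delta R)$. In the latter case $2A'\subset2A$, because $D-2\delta R>(D+\delta R)/2>r/2$ and $D+2\delta R<2R$. ∎

*Proof of Theorem 1.1.* Part (1) is Lemma 4.2 with $\rho_i=\rho$.

For (2), part (1) and monotonicity in $\mathcal W$ allow us to assume that $\rho_+\in L^{n/2}$ and $\mathcal W=H^1(M)$. By Hölder's inequality and (F3), an annulus $A$ which is $\lambda$-binding for $\rho^\kappa$ satisfies $\int_A(\rho-\kappa)_+^{n/2}\gtrsim\lambda^{n/2}$. Thus $\lambda^{n/2}P(\lambda,\rho^\kappa)\lesssim\int_M(\rho-\kappa)_+^{n/2}$, and Lemma 4.4 applies.

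For (3), first assume (1.1). Consider annuli with disjoint doubles which are $\lambda$-binding for $\rho^\kappa$. Let $c$ be the constant of Lemma 4.5, and fix small $\delta,\varepsilon>0$.

- At most $2\delta^{-2}\lambda^{-1}\int_M(\rho-\kappa)_+$ of the annuli violate the mass hypothesis of that lemma.
- By (F1), at most $C\delta^2\varepsilon^{-2}\lambda^{-1}$ of them have $10\delta R>\varepsilon\sqrt{c\lambda}$.

Apply Lemma 4.5 to the others. Since $\rho^\kappa\le\rho$, we obtain
$$\lambda P(\lambda,\rho^\kappa)\le\frac2{\delta^2}\int_M(\rho-\kappa)_++\frac{C\delta^2}{\varepsilon^2}+\lambda P_{\varepsilon\sqrt{c\lambda}}(c\lambda,\rho).$$
Let $\lambda\to0$, $\kappa\to\infty$, $\delta\to0$ and $\varepsilon\to0$, in this order. Lemma 4.4 gives (W).

Conversely, suppose that (W) holds and (1.1) fails. Then there are $\varepsilon_i,\lambda_i\to0$ and families of $p_i$ disjoint $\lambda_i$-binding annuli, of outer radius at most $\varepsilon_i\sqrt{\lambda_i}$, with $\inf_i\lambda_ip_i>0$. Since $p_i\le N(\lambda_i)$, the sequence $\lambda_ip_i$ is bounded. Put
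$$\chi_i=\min_x\Big(1-\theta\big(B(x,\varepsilon_i\sqrt{\lambda_i}),B(x,\sqrt{\varepsilon_i\lambda_i})\big)\Big),$$
where $x$ runs over the centres of the annuli. Then
$$\lambda_i\mathcal E[\chi_i]\lesssim\frac{\lambda_ip_i}{\log(1/\varepsilon_i)}\to0,\qquad |\{\chi_i\ne1\}|\lesssim\varepsilon_i\lambda_ip_i\to0.$$
Lemma 4.3, applied to the span of the test functions of the annuli, gives $\lambda_ip_i\to0$. This is a contradiction. ∎

### 4.4. From binding annuli to balls

From now on $n=2$, $\mathcal W=\mathcal W_\Gamma$ and $\rho\ge0$.

**Proposition 4.6.** *For all $K\ge1$ and $\lambda>0$,*
$$P(\lambda)\lesssim\frac{2^K\rho(M)}\lambda+\sum_{j\ge0}2^jS_K(c4^j\lambda)+\sum_{j\ge0}4^{-j}S_K(2^{-j}\lambda).$$

*Proof.* Take a finite family of $\lambda$-binding annuli with disjoint doubles. Let $c_0$ be a small constant, chosen below. The first term accounts for the annuli with $\rho(A)>c_02^{-K}\lambda$, and we discard them.

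*Step 1: a dichotomy.* Let $A=A(x,r,R)$ be one of the remaining annuli, and let $\sigma$ be the restriction of $\rho\,d\mu_g$ to $A$. Write $|y|=d(x,y)$ and
$$R^*=\min\{R,d(x,\Gamma)\},\qquad a(y)=\min\{R,d(y,\Gamma)\},\qquad b(y)=\tfrac12\min\{|y|,d(y,\Gamma)\}.$$
For $y\in A$, we have $B(y,b(y))\subset2A$.

If $u\in\mathcal W_\Gamma$ vanishes outside $A$, then (F2) gives, for almost every $y\in A$,
$$|u(y)|\lesssim (J|\nabla u|)(y),\qquad Jf(y)=\int_{B(y,4a(y))}\frac{f(\xi)}{d(y,\xi)}\,d\mu_g(\xi).$$
Since $A$ is binding, the possibly infinite norm of $J:L^2(M)\to L^2(\sigma)$ satisfies $\|J\|^2\gtrsim\lambda$. The non-negative symmetric kernel of $JJ^*$ is at most
$$\int_{B(y,4a(y))}\frac{d\mu_g(\xi)}{d(y,\xi)\,d(z,\xi)}\lesssim1+\log_+\frac{a(y)}{d(y,z)}.$$

Next, $a(y)/(2b(y))\le1+R^*/|y|$. This is clear if $d(y,\Gamma)\le|y|$, and otherwise it follows from $a(y)\le R^*+|y|$. By symmetry we may take $|z|\le|y|$. We conclude that the kernel is $\lesssim1+G_1(y,z)+G_2(y,z)+G_2(z,y)$, where
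$$G_1(y,z)=\log_+\frac{R^*}{\max\{|y|,|z|\}},\qquad G_2(y,z)=\log_+\frac{b(y)}{d(y,z)}.$$

The constant kernel has norm $\rho(A)\le c_0\lambda$, which is negligible for small $c_0$. Estimate $G_1$ by (C), and $G_2$ by its Hilbert–Schmidt norm. We find a constant $c_1>0$, independent of small $c_0$, such that at least one of the following holds:
$$t\,\sigma(B(x,e^{-t}R^*))\ge c_1\lambda\quad\text{for some }t>0,\tag{4.2}$$
$$\iint G_2^2\,d\sigma\,d\sigma\ge c_1\lambda^2.\tag{4.3}$$

*Step 2: annuli satisfying (4.2).* Take $c_0\le c_1/2$, so that $t\ge2^{K+1}$. Assign to $A$ an integer $k\ge K$ with $2^{k+1}\le t<2^{k+2}$. We fix $k$ and count the annuli assigned to it.

Put $T=2^k$ and $\lambda'=c_1\lambda/4$. The set $E_A=A\cap B(x,e^{-2T}R^*)$ satisfies $\rho(E_A)\ge\lambda'/T$. In particular, $r<e^{-2T}R^*$.

Let $D_A=B(x,R^*)$. Suppose that $A'=A(x',r',R')$ is another of these annuli, with $R'\le R$ and $D_A\cap D_{A'}\ne\varnothing$. Then $2A'$ meets $B(x,2R)$, because each point of $B(x',R')$ is within $r'$ of $2A'$. Since $2A'$ is connected and misses $2A$, it lies in $B(x,r/2)$. It contains points at distances $r'/2$ and $3R'/2$ from $x'$. Therefore
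$$R'\le r,\qquad B(x',R')\subset B(x,2r).\tag{4.4}$$

Write $A\succ A'$ when (4.4) holds. Define the *height* of $A$ as the greatest length $H$ of a chain $A=A_1\succ\dots\succ A_H$. By what we have just shown, annuli of equal height have disjoint balls $D_A$.

Let $q=2^j$, and suppose that the height of $A$ lies in $[2q-1,4q-2]$. Along its chain, $R^*_{i+1}\le e^{-2T}R_i^*$. If $x_q$ is the centre of $A_q$, the $q$ disjoint sets $E_{A_q},\dots,E_{A_{2q-1}}$ therefore lie in
$$B(x_q,2e^{-2T}R_q^*)\subset B(x_q,2e^{-2Tq}R^*)\subset e^{-Tq}B,\qquad B:=B(x_q,R^*/2).$$
Since $d(x,x_q)\le2r\le R^*/2$, we have $B\subset D_A$ and $R^*/2\le d(x_q,\Gamma)$. Moreover,
$$\rho(e^{-Tq}B)\ge q\lambda'/T=2^{-(k+j)}4^j\lambda'.$$
Thus $B$ is a $(k+j,4^j\lambda')$-ball.

Each of the $2^{j+1}$ heights in question is consequently attained at most $\nu_{k+j}(4^j\lambda')$ times. Summing over $j\geq0$ and $k\geq K$, at most $\sum_j2^{j+1}S_K(4^j\lambda')$ annuli satisfy (4.2).

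*Step 3: annuli satisfying (4.3).* For $i\in\mathbb Z$ and $y\in A$, put $m_i=2^i\lambda$ and
$$t_i(y)=\inf\{t\ge0:\sigma(B(y,e^{-t}b(y)))\le m_i\},\qquad \tau_i(y)=t_i(y)-t_{i+1}(y).$$
Thus $t_i(y)$ is the value at $m_i$ of the decreasing rearrangement of $G_2(y,\cdot)$ with respect to $\sigma$. It vanishes when $m_i\ge\rho(A)$. Since $m_i^{1/2}t_i=\sum_{l\ge i}2^{(i-l)/2}m_l^{1/2}\tau_l$, Young's convolution inequality gives
$$\int G_2(y,z)^2\,d\sigma(z)\le\sum_im_it_i(y)^2\lesssim\sum_im_i\tau_i(y)^2 .$$

After integration in $y$, the terms with $\tau_i<2^{K+1}$ contribute at most $C4^K\rho(A)^2\le Cc_0^2\lambda^2$. For small $c_0$, (4.3) therefore implies
$$\lambda^2\lesssim\sum_{i\in\mathbb Z}\sum_{k\ge K}m_i4^k\,\sigma\{\tau_i\ge2^{k+1}\}.\tag{4.5}$$

Suppose that $\tau_i(y)\ge2^{k+1}$, and put $B=B(y,\frac15e^{-t_{i+1}(y)}b(y))$. Then $\sigma(5B)\le2m_i$. Also, $\sigma(e^{-2^k}B)>m_i$, since $2^k+\log5<2^{k+1}$. Hence $B$ is a $(k,2^{i+k}\lambda)$-ball contained in $2A$.

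Let $n_A(k,l)$ be the largest number of disjoint $(k,2^l\lambda)$-balls in $2A$. The $5r$-covering lemma gives $\sigma\{\tau_i\ge2^{k+1}\}\le2m_i\,n_A(k,i+k)$. So (4.5) becomes
$$1\lesssim\sum_{l\in\mathbb Z}4^l\sum_{k\ge K}n_A(k,l).$$
This remains true when the sum is restricted to $l\le0$. Indeed, if $n_A(k,l)\ge1$ for some $l>0$, then $n_A(k,0)\ge1$.

Since the doubles are disjoint, $\sum_An_A(k,l)\le\nu_k(2^l\lambda)$. Summing over $A$, at most $C\sum_{l\le0}4^lS_K(2^l\lambda)$ annuli satisfy (4.3). ∎

### 4.5. From balls to test functions

Balls belonging to different values of $k$ may be nested. We now separate them, losing only a fixed proportion.

**Proposition 4.7.** *For finitely many $k$, let $\mathcal F_k$ be a finite family of disjoint $(k,\lambda)$-balls. The disjoint union $\mathcal F$ of these families can be partitioned into classes $\mathcal F^j$, $j\ge0$, with the following property. For each $j$ there are at least $c\,\#\mathcal F^j$ Lipschitz functions $u\in\mathcal W_\Gamma$ such that*

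- *the product of any two of them is zero;*
- *each vanishes outside $e^{-2^{k-1}}B$, for some $k$ and some $B\in\mathcal F_k$;*
- *each satisfies $\rho[u]>c2^{j/2}\lambda\,\mathcal E[u]$.*

*Proof.* For $B\in\mathcal F_k$, define increasing balls
$$B^j=\exp\big(-2^{k-1}(1+2^{-j/2})\big)B\subset e^{-2^{k-1}}B.$$
We have $\rho(B^0)\ge2^{-k}\lambda$. Put $B$ in $\mathcal F^j$ for the largest $j$ with $\rho(B^j)\ge2^{j-k}\lambda$.

Fix $j$. Write $m_k=2^{j-k}\lambda$, $s=2^{j/2}\lambda$, $\mathcal G_k=\mathcal F_k\cap\mathcal F^j$ and $a_k=\#\mathcal G_k$. For $B\in\mathcal G_k$,
$$m_k\le\rho(B^j)\le\rho(B^{j+1})<2m_k .$$
Let $B'$ be the concentric ball whose radius is the geometric mean of those of $B^j$ and $B^{j+1}$. By (F4), the functions $u_B=\theta(B^j,B')$ and $v_B=\theta(B',B^{j+1})$ have energy $\lesssim2^{j/2-k}=m_k/s$.

Call $k$ *dominant* if $a_k>0$ and $a_l\le2^{(l-k)/2}a_k$ for all $l>k$. For any $k$ with $a_k>0$, an index $l\ge k$ maximising $2^{-l/2}a_l$ is dominant, and $a_k\le2^{(k-l)/2}a_l$. Thus the dominant indices carry at least a quarter of $\sum_ka_k$.

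Keep the dominant indices in a suitable residue class modulo $10$. This gives a set $\mathcal K$ with $\sum_{k\in\mathcal K}a_k\ge\#\mathcal F^j/40$. For $k\in\mathcal K$,
$$\sum_{l\in\mathcal K,\,l>k}a_lm_l\le a_km_k\sum_{i\ge1}2^{-5i}=\frac{a_km_k}{31}.$$

For $k\in\mathcal K$, let $\eta_k$ be the minimum of the functions $1-v_B$ over all $B\in\mathcal G_l$ with $l\in\mathcal K$ and $l>k$. The empty minimum is $1$. Then
$$\rho(\{\eta_k\ne1\})\le a_km_k/8,\qquad\mathcal E[\eta_k]\le C_1a_km_k/s .$$

The balls of $\mathcal G_k$ are disjoint. So at most $a_k/4$ of them have $\rho(B\cap\{\eta_k\ne1\})>m_k/2$, and at most $a_k/4$ have $\int_B|\nabla\eta_k|^2>4C_1m_k/s$. Each remaining ball satisfies
$$\rho[\eta_ku_B]\ge m_k/2,\qquad\mathcal E[\eta_ku_B]\lesssim m_k/s .$$

These functions $\eta_ku_B$ vanish near $\Gamma$. For equal $k$ they live in disjoint balls. For $l>k$ in $\mathcal K$ and $B\in\mathcal G_l$, we have $\eta_ku_B=0$, since $\eta_k$ vanishes on $B'$. Hence all pairwise products are zero. ∎

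### 4.6. The explicit criterion

*Proof of Theorem 1.2.* The inequality in (1) follows from Theorem 1.4 and Proposition 4.6 with $K=1$.

*Sufficiency.* Put $\Sigma_K=\limsup_{\lambda\to0}\lambda S_K(\lambda)$. If $\Sigma_K<\infty$, then $\lambda S_K(\lambda)$ is bounded on all of $(0,\infty)$. Indeed, for a small $\lambda_0$, only finitely many $\nu_k(\lambda_0)$ with $k\geq K$ are non-zero. Only these indices contribute when $\lambda\geq\lambda_0$, and we always have $\lambda\nu_k(\lambda)\le2^k\rho(M)$. This proves sufficiency in (1).

Now assume (1.2), and take $K$ large enough that $\Sigma_K<\infty$. Apply Proposition 4.6 to $\rho^\kappa=(\rho-\kappa)_+$, whose packing numbers are at most those of $\rho$. The boundedness just proved allows us to take the upper limit under the sums, and we obtain
$$\limsup_{\lambda\to0}\lambda P(\lambda,\rho^\kappa)\lesssim2^K\int_M(\rho-\kappa)_++\Sigma_K .$$
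Let $\kappa\to\infty$ and then $K\to\infty$. Lemma 4.4 gives (W).

*Necessity.* Suppose that $N(\lambda)=O(\lambda^{-1})$. In Proposition 4.7 we have $c\,\#\mathcal F^j\le N(c2^{j/2}\lambda)$. By Remark 4.1, $\mathcal F^j$ is empty unless $c2^{j/2}\lambda<\lambda^*$. Since $tN(t)$ is bounded on $(0,\lambda^*]$,
$$\lambda\,\#\mathcal F^j\le C_\rho2^{-j/2}.\tag{4.6}$$
Summing over $j$ gives $\lambda S_1(\lambda)\le C_\rho$, which completes (1).

Finally, suppose that (W) holds and (1.2) fails. Then there are $K_i\to\infty$, $\lambda_i\to0$ and families $\mathcal F(i)$ as in Proposition 4.7, involving only $k\ge K_i$, with $\inf_i\lambda_i\#\mathcal F(i)>0$. Put
$$\chi_i=\min_{k}\ \min_{B\in\mathcal F_k(i)}\Big(1-\theta\big(e^{-2^{k-1}}B,\,e^{-2^{k-2}}B\big)\Big).$$
By (F4), (4.6) and the disjointness of each $\mathcal F_k(i)$,
$$\lambda_i\mathcal E[\chi_i]\le C_\rho2^{-K_i}\to0,\qquad|\{\chi_i\ne1\}|\lesssim\sum_{k\ge K_i}e^{-2^{k-1}}\to0 .$$

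The test functions of Proposition 4.7 satisfy $\chi_iu=0$. For fixed $j$, Lemma 4.3 with $c2^{j/2}\lambda_i$ in place of $\lambda_i$ gives $\lambda_i\#\mathcal F^j(i)\to0$. By (4.6) and dominated convergence, $\lambda_i\#\mathcal F(i)\to0$. This is a contradiction. ∎

*Proof of Corollary 1.3.* Let $V\in L^1$. The Dirichlet integral is conformally invariant. Truncation, the cut-offs in (F4) and mollification show that smooth functions vanishing near the pole are dense in $H^1(S^2)\cap L^2(\rho\,d\mu_g)$. Hence $N_-(\alpha)=N(1/\alpha)$, and Theorem 1.2 applies.

If $V\notin L^1$, apply Theorem 1.1(1) to $V\mathbf 1_{\{|x|<R\}}$ and let $R\to\infty$. This gives $N_-(\alpha)/\alpha\to\infty$. ∎

## 5. Concluding remarks

Condition (1.1) is unchanged when $\mathcal E$ is replaced by a comparable form. For a local boundary condition on a surface, the validity of Weyl's law therefore depends on $g$ and $\rho$ only through the signed measure $\rho\,d\mu_g$. When $\rho>0$, the weighted equation is the Laplace equation of the metric $\rho g$. Thus Theorem 1.2 also decides the classical Weyl law for every metric of finite area which is conformal to a rough metric.

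The results have two limitations, both in dimension two.

First, we do not characterise (W) for an individual non-local boundary condition. By monotonicity and Theorem 1.1(1), the law holds for all admissible $\mathcal W$ exactly when the Neumann criterion holds, and for some admissible $\mathcal W$ exactly when the Dirichlet criterion holds.

Second, for weights which change sign, the criterion (1.1) involves the first eigenvalue of each small annulus rather than its mass. Example 3.3 shows that no criterion in terms of $|\rho|$ alone is possible.
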